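\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dl}{\operatorname{dl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Op}{\mathbf{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

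\title[Solvable supplements and Fitting height]{Solvable Supplements and the Fitting Height of a Factorized Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fitting height of a finite solvable group $G=AB$ is bounded in terms of the derived length of $A$ and the Fitting height of $B$. Such a bound was known for factors of coprime orders. In particular, the derived lengths of the two factors bound the Fitting height of their product, with no arithmetic hypothesis. The method also gives a quantitative form of a theorem of Amberg and Kazarin: if the normalizers of the cyclic subgroups of prime power order in a finite group have solvable supplements of derived length at most $d$, then the group is solvable with Fitting height bounded in terms of $d$.
\end{abstract}

\maketitle

\section{Introduction}

All groups considered are finite. A subgroup $A$ of $G$ is a \emph{supplement} to a subgroup $B$ if $G=AB$. For a solvable group $G$, we write $\dl(G)$ for its derived length and $h(G)$ for its Fitting height.

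A basic problem about factorizations $G=AB$ is how far the structure of the factors controls that of $G$. It\^o~\cite{Ito} proved that a product of two abelian groups is metabelian, and Wielandt~\cite{Wielandt} and Kegel~\cite{Kegel} proved that a product of two nilpotent groups is solvable. In the latter case, Gross~\cite{Gross} and Pennington~\cite{Pennington} bounded the derived length of $G/\Phi(G)$, and hence $h(G)$, in terms of the classes of the factors. For factors that are merely solvable, the known bounds go back to Hall--Higman~\cite{HH} and carry extra hypotheses. For instance, Kramer~\cite{Kramer} bounded the $p$-length of $G$ when both factors are $p$-closed and $p'$-closed. The result closest to ours concerns factors of coprime orders.

\begin{theorem}[Casolo--Jabara--Spiga~{\cite{CJS}}]\label{thm:CJS}
Let $G=AB$ be a solvable group, where $A$ and $B$ are proper subgroups of coprime orders. Then $h(G)\leq h(A)+h(B)+4\dl(A)-1$.
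\end{theorem}

Khukhro--Shumyatsky~\cite{KS} extended this to nonsolvable $G$, again for coprime factors, bounding the generalized Fitting height $h^*(G)$ in terms of $\dl(A)$ and $h^*(B)$. We know of no earlier bound for general factors, even metabelian ones. Our main result removes the coprimality hypothesis.

\begin{theorem}\label{thm:main}
There is a function $f$ with the following property. If $G=AB$ is a finite solvable group with $\dl(A)\leq d$ and $h(B)\leq h$, then $h(G)\leq f(d,h)$.
\end{theorem}

In particular, $h(G)\leq f(d,d)$ if both factors have derived length at most $d$. One cannot replace $\dl(A)$ by $h(A)$, since groups of order $p^aq^b$ are products of two nilpotent subgroups and have unbounded Fitting height.

Theorem~\ref{thm:main} has a consequence for arbitrary groups. The \emph{nonsolvable length} $\lambda(G)$ is the least number of nonsolvable factors in a normal series of $G$ whose factors are solvable or direct products of nonabelian simple groups.

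\begin{corollary}\label{cor:sections}
Let $G=AB$ be a finite group, where $A$ is solvable with $\dl(A)\leq d$ and $h^*(B)\leq h$. Then every solvable normal subgroup of every quotient of $G$ has Fitting height at most $f(d,d+h)$. Hence $h^*(G)$ is bounded in terms of $d$, $h$ and $\lambda(G)$.
\end{corollary}

Our second theorem concerns supplements to local subgroups. Amberg and Kazarin showed that $G$ is solvable whenever the normalizers of its cyclic subgroups of prime power order all have solvable supplements; see~\cite[Theorem~1.1]{QX}. Qiao--Xia~\cite{QX} showed that if this is assumed only for cyclic $2$-subgroups, then the nonabelian composition factors of $G$ are groups $\PSL_2(q)$ with $q\equiv3\pmod4$. These hypotheses hold in every solvable group, so further conclusions require control of the supplements.

\begin{definition}
Let $p$ be a prime and $d$ a positive integer. A group $G$ has property $\mathrm{SSN}_p(d)$ if the normalizer of each cyclic $p$-subgroup of $G$ has a solvable supplement of derived length at most $d$.
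\end{definition}

\begin{theorem}\label{thm:local}
There is a function $g$ such that $h(\Op^{p'}(G))\leq g(d)$ for every prime $p$ and every finite solvable group $G$ with property $\mathrm{SSN}_p(d)$.
\end{theorem}

Nothing is assumed here about the structure of the normalizers.

\begin{corollary}\label{cor:local}
Let $G$ be a finite group.
\begin{enumerate}
\item If $G$ has $\mathrm{SSN}_p(d)$ for all primes $p$, then $G$ is solvable and $h(G)\leq g(d)$.
\item If $G$ has $\mathrm{SSN}_2(d)$ and no composition factor $\PSL_2(q)$ with $q\equiv3\pmod4$, then $G$ is solvable and has a normal subgroup of odd index with Fitting height at most $g(d)$.
\end{enumerate}
\end{corollary}

We do not estimate $f$ and $g$, and our method does not give a linear bound like that of Theorem~\ref{thm:CJS}. Nor do we bound $\lambda(G)$ in Corollary~\ref{cor:sections}. The classification of finite simple groups enters only through the two solvability criteria used in Corollary~\ref{cor:local}.

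Without coprimality, a normal subgroup $N$ of $G=AB$ need not equal $(A\cap N)(B\cap N)$. We therefore work with orbits rather than intersections. To each term of the lower Fitting series we attach a random affine space on which $G$ is transitive. We prove that a subgroup of bounded derived length has a very small orbit on most of these spaces. If it supplements $B$, then all orbits of $B$ are very large, which forces $h(B)$ to be large. The statement about small orbits is modelled on the theorem of Ab\'ert--Vir\'ag~\cite{AV} that solvable subgroups of iterated wreath products of cyclic groups of order $p$ have Hausdorff dimension zero. Our random towers play the role of the Fitting chains of Dade~\cite{Dade}.

Section~\ref{sec:prelim} collects preliminary lemmas, and Section~\ref{sec:towers} constructs the towers. Small orbits are found at a single level in Section~\ref{sec:orbits} and at most levels in Section~\ref{sec:derived}. The results stated above are proved in Section~\ref{sec:proofs}.

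\section{Preliminaries}\label{sec:prelim}

Groups act on the right. The lower Fitting series of $Z$ is denoted by $Z=Z_{[0]}\geq Z_{[1]}\geq\cdots$, so that $Z_{[m+1]}$ is the nilpotent residual of $Z_{[m]}$ and $[Z_{[m+1]},Z_{[m]}]=Z_{[m+1]}$. The \emph{subnormal closure} of $Y$ is the smallest subnormal subgroup $Z$ containing $Y$. It is generated by the $Z$-conjugates of $Y$, and in a solvable group it has the same Fitting height as the normal closure of $Y$.

A solvable permutation group of degree $m$ has order at most $3^m$~\cite{Dixon}. A solvable group acting faithfully and completely reducibly on a finite abelian group $W$ has order at most $|W|^{9/4}$~\cite{Palfy,Wolf}. A solvable primitive group of degree $m$ is affine. Hence its order is at most $m^4$, and its nonidentity elements fix at most $m/2$ points.

\begin{lemma}\label{lem:orbits}
If $G=AB$ is transitive on $\Omega$, then $|\alpha^A|\,|\beta^B|\geq|\Omega|$ for all $\alpha,\beta\in\Omega$.
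\end{lemma}

\begin{proof}
Since $G=BA$, the integer $|\alpha^A\cap(\beta^B)^g|$ does not depend on $g\in G$. Its mean value is $|\alpha^A||\beta^B|/|\Omega|>0$.
\end{proof}

\begin{lemma}\label{lem:span}
If a $J$-module $Q$ is generated by a vector $v$, and $R\subseteq J$, then the span of $vR$ has dimension at least $(|R|/|J|)\dim Q$.
\end{lemma}

\begin{proof}
Take a basis $vr_1,\dots,vr_k$ with $r_j\in J$. For some $g\in J$, at least $k|R|/|J|$ of the elements $r_jg$ lie in $R$, and the vectors $vr_jg$ are independent.
\end{proof}

Part~(b) of the next lemma is a form of a fixed-space bound used by Flavell--Guest--Guralnick~\cite{FGG}.

\begin{lemma}\label{lem:support}
Let $Z$ be solvable and let $V$ be a nontrivial irreducible $\FF_pZ$-module.
\begin{enumerate}
\item If $Z$ is a nilpotent $p'$-group, then the elements $z$ with $\dim[V,z]<\frac12\dim V$ all lie in one normal subgroup of prime index.
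\item The elements $z$ with $\dim[V,z]<\frac14\dim V$ all lie in one proper normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $V$ is faithful. In~(a), over $\overline{\FF}_p$ the module $V$ is a sum of Galois conjugates of an irreducible module, which is either one-dimensional or induced from a normal subgroup of prime index. In the first case only $z=1$ satisfies the inequality. In the second, no element outside that subgroup does.

For~(b), suppose first that $V$ is imprimitive, and choose a decomposition on whose summands $Z$ acts primitively. An element outside the kernel of this action moves at least half of the summands, so it has $\dim[V,z]\geq\frac14\dim V$. Now let $V$ be primitive. The Fitting subgroup $F$ of $Z$ is a $p'$-group. Its elements with $\dim[V,z]<\frac12\dim V$ generate a normal subgroup $F_0$ of $Z$. As $V$ is homogeneous for $F_0$, part~(a) gives $F_0=1$. If $\dim[V,z]<\frac14\dim V$, then $[z,F]\leq F_0=1$, so $z\in F$ and then $z\in F_0=1$.
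\end{proof}

\begin{lemma}\label{lem:fixed}
For each $\eta>0$ there is an integer $c$ such that the following hold.
\begin{enumerate}
\item If an element of a solvable primitive group fixes a proportion at least $\eta$ of the points, then its normal closure has Fitting height at most $c$.
\item Let a solvable group $H$ act faithfully and completely reducibly on a finite abelian group $W$. If $Y\leq H$ and the mean of $|\Cen_W(y)|/|W|$ over $y\in Y$ is at least $\eta$, then $|Y|\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ and $W$ be as in~(b), and let $Y_1\leq H$ satisfy $|[W,y]|\leq a$ for all $y\in Y_1$. The subnormal closure $Z$ of $Y_1$ is completely reducible. For each nontrivial irreducible summand $V$, Lemma~\ref{lem:support}(b) shows that at least half of the elements $y\in Y_1$ have $|[V,y]|\geq|V|^{1/4}$. Averaging $\log|[W,y]|$ gives $|[W,Z]|\leq a^8$. Since $Z$ is faithful on $[W,Z]$, its order is bounded in terms of $a$.

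For~(a), take $W$ to be the socle, $H$ the stabilizer of a fixed point of the given element $y$, and $Y_1=\langle y\rangle$. For~(b), the elements $y\in Y$ with $|[W,y]|\leq2/\eta$ form a symmetric set of density at least $\eta/2$ containing $1$. They generate a subgroup $Y_1$ of index at most $2/\eta$, each element of which is a product of at most $6/\eta$ of them. So the first paragraph applies with $a=(2/\eta)^{6/\eta}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
For each $\eps>0$ there is an integer $b$ such that every solvable transitive group of degree $m$ has a system of blocks of size at most $b$ on which it induces a group of order at most $2^{\eps m}$.
\end{lemma}

\begin{proof}
Choose $b$ with $3x^4\leq2^{\eps x}$ for all $x>b$. If $m\leq b$, take a single block. Otherwise a maximal chain of block systems has consecutive members with block sizes $x_0\leq b<x$. The group induced on the blocks of size $x_0$ has order at most $(3(x/x_0)^4)^{m/x}\leq2^{\eps m}$.
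\end{proof}

\begin{lemma}\label{lem:cover}
For each $0<\rho<1$ there are $\tau>0$ and $t_0$ with the following property. Let $Y$ act on a finite set $\Xi$ with at most $\tau|\Xi|$ orbits, let $y_0=1$, and let $y_1,\dots,y_{t_0}$ be independent uniform elements of $Y$. Then with probability at least $1-\rho$ there is a subset $\Xi_0$ of size at most $\rho|\Xi|$ such that each point of $\Xi$ is mapped into $\Xi_0$ by some $y_j$.
\end{lemma}

\begin{proof}
Put $\kappa=\rho^2/4$, choose an integer $R$ with $(1-\kappa)^R\leq\kappa$, and put $\tau=\kappa/R$. At most $\kappa|\Xi|$ points lie in orbits shorter than $R$. If $t_0$ is large, any other point has at least $R$ distinct images under the $y_j$ with probability at least $1-\kappa$. Select each point independently with probability $\kappa$. Let $\Xi_0$ consist of the selected points and the points with no selected image. Then $\EE|\Xi_0|\leq4\kappa|\Xi|$, and Markov's inequality applies.
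\end{proof}

\section{Random towers}\label{sec:towers}

In Sections~\ref{sec:towers}--\ref{sec:derived}, $G$ is solvable, $L_0$ is a normal subgroup with $h(L_0)>n$, and $L_i=(L_0)_{[i]}$.

A \emph{functional of level $i$} is an epimorphism $\theta\colon L_i\to\FF_p$ for some prime $p$. To its orbit $\theta^G$ we attach the $\FF_pG$-module
\[
  M=L_i/L,\qquad\text{where } L=\bigcap_{g\in G}\ker\theta^g.
\]
Thus $\theta^G$ spans $M^*$, and $L_i$ centralizes $M$. Suppose that $i\geq1$ and put $J=\Op^p(L_{i-1})$. Then $J/L_i$ is the Hall $p'$-subgroup of the nilpotent group $L_{i-1}/L_i$. As $J$ has no nontrivial $p$-quotient, $\Cen_M(J)=0$. Hence $M$ acts regularly on the set $\Aff$ of Hall $p'$-subgroups of $J/L$. So $\Aff$ is an affine space over $M$, on which $G$ acts transitively by affine maps and $L_i$ acts by translations. Every $p'$-subgroup of $G$ fixes a point of $\Aff$. For $Y\leq G$ put
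\[
  D(Y)=\langle\alpha^y-\alpha\mid\alpha\in\Aff,\ y\in Y\rangle\leq M.
\]

The \emph{components} of $M$ are its homogeneous components as a $J$-module. They are invariant under $L_{i-1}$. Fix a decomposition $M=\bigoplus_{s\in\Sigma}M_s$ into nonzero subspaces, permuted by $G$ and each contained in a component, with $|\Sigma|$ maximal. We call the $M_s$ \emph{pieces}. For a subspace $D$ and a set $S$ of pieces or of components, $D_S$ denotes the projection of $D$ to their sum.

The pieces have the familiar structure of primitive modules; compare~\cite[Chapter~I]{MW}. Let $P$ be the image of $J\cap G_s$ in $\GL(M_s)$, a nilpotent $p'$-group. By maximality of $|\Sigma|$, every $G_s$-invariant subgroup of $P$ is homogeneous on $M_s$. Let $C$ be a maximal $G_s$-invariant abelian subgroup of $P$. Then $C$ is cyclic and spans a field $F$. Put
\[
  E=\Cen_P(C),\qquad W=E/C.
\]
Maximality of $C$ gives $\mathbf Z(E)=C$. It also gives $E'\leq C$, since in a group of class $c\geq3$ the term $\gamma_{c-1}$ is abelian and noncentral. For the same reason, the commutator form is nondegenerate on every $G_s$-invariant subgroup of $W$. So $G_s$ is completely reducible on $W$, we have $|W|=e^2$ for an integer $e$, and $E$ spans a matrix algebra $\operatorname{Mat}_e(F)$. The group $G_s$ acts on $C$ by automorphisms of $F$, and the automorphisms of $E$ that are trivial on $C$ and $W$ form the group $\Hom(W,C)$. Therefore
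\begin{equation}\label{eq:local-order}
  |G_s:\Cen_{G_s}(E)|\leq e^7[F:\FF_p],\qquad \dim M_s\geq e[F:\FF_p].
\end{equation}
We choose these objects $G$-equivariantly and add a subscript $s$ when needed. A \emph{frame} over $s$ is a pair $\omega$ consisting of $s$ and an ordering of the set $W_s$. Its stabilizer in $G$ is $\Cen_{G_s}(W_s)$.

Given a subspace $D\leq M$ and $0<\gamma<1$, call a functional $\varphi\in\theta^G$ \emph{flat} if the restrictions $\varphi^r|_D$ coincide for a proportion at least $1-\gamma$ of the elements $r\in J$.

\begin{lemma}\label{lem:coupling}
There is a random pair $(\varphi,V)$ with $G$-invariant distribution, where $\varphi\in\theta^G$ and $V$ is a component, such that:
\begin{enumerate}
\item $\varphi(V)\neq0$, and each component $V$ occurs with probability $\dim V/\dim M$;
\item for all $D$ and $\gamma$ as above and every set $\mathcal V$ of components,
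\[
  \dim D_{\mathcal V}/\dim M\leq2\gamma+\PP(V\in\mathcal V\text{ and }\varphi\text{ is not flat}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
List $\theta^G$ in a uniformly random order $\varphi_1,\varphi_2,\dots$. Let $\Theta_t$ be the $J$-submodule of $M^*$ generated by $\varphi_1,\dots,\varphi_t$. Let $Q_{t,V}$ be the homogeneous component of $\Theta_t/\Theta_{t-1}$ of the same type as $V^*$. Choose $(t,V)$ with probability $\dim Q_{t,V}/\dim M$ and put $\varphi=\varphi_t$. Invariance and~(a) are clear.

Let $\Theta$ be the $J$-submodule generated by the flat functionals. It has a series in which each factor $Q\neq0$ is generated by the image $v$ of a flat functional. Let $R\subseteq J$ be the set witnessing its flatness. As $Q$ has no trivial constituent, $(v,1)$ generates $Q\oplus\FF_p$. By Lemma~\ref{lem:span}, the differences $vr-vr'$ with $r,r'\in R$ span a subspace of $Q$ of codimension at most $\gamma(\dim Q+1)\leq2\gamma\dim Q$. These differences lift to the annihilator $D^\perp$. Hence $\Theta\cap D^\perp$ has codimension at most $2\gamma\dim M$ in $\Theta$.

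Now $\dim D_{\mathcal V}$ is the dimension of $\bigoplus_{V\in\mathcal V}V^*$ modulo $D^\perp$. The dimension of this space modulo $\Theta$ is at most $\sum\dim Q_{t,V}$, summed over $V\in\mathcal V$ and over $t$ with $\varphi_t$ not flat. Averaging over the orderings gives~(b).
\end{proof}

We define the \emph{random tower} as follows. Choose $\theta_n$ uniformly from a fixed orbit of functionals of level $n$. Once $\theta_i$ has been chosen, write $p_i$, $M_i$, $J_i$, $\Aff_i$ and $D_i(Y)$ for the objects attached to its orbit, and put $N_i=\Cen_G(M_i)$. If $i\geq1$, choose in turn:
\begin{itemize}[leftmargin=*]
\item a component $V_i$, with the distribution of Lemma~\ref{lem:coupling} conditioned on $\varphi=\theta_i$;
\item a piece $s_i$ in $V_i$, with probability proportional to its dimension, and a uniform frame $\omega_i$ over $s_i$;
\item a functional $\theta_{i-1}$ of level $i-1$, uniformly among those with $p_{i-1}\neq p_i$ such that $\dim[V_i,z]\geq\frac12\dim V_i$ for all $z\in J_i\setminus\ker\theta_{i-1}$.
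\end{itemize}
The last choice is possible by Lemma~\ref{lem:support}(a). The distribution of the tower is $G$-invariant.

Let $i<n$. To the triple $\xi=(\theta_{i+1},V_{i+1},\theta_i)$ we attach two functions on $G$:
\[
  \ell^{\mathrm{lin}}_\xi(y)=1-\frac{\dim\Cen_{V_{i+1}}(y)}{\dim V_{i+1}},\qquad
  \ell^{\mathrm{per}}_\xi(y)=\frac{|\{\varphi\in\theta_{i+1}^{L_i}\mid\varphi^y\neq\varphi\}|}{|\theta_{i+1}^{L_i}|}.
\]
Here $y$ need not stabilize $V_{i+1}$ or $\theta_{i+1}^{L_i}$. Let $\ell=\ell_\xi$ be either function. Then $\ell(xy)\leq\ell(x)+\ell(y)$, and $\ell(y^k)\leq\ell(y)$ for all integers $k$. Also $\ell$ is invariant under conjugation by $L_i$, and $\ell_{\xi^g}(y^g)=\ell_\xi(y)$ for $g\in G$. Finally,
\begin{equation}\label{eq:half}
  \ell(z)\geq\tfrac12\qquad\text{for all }z\in L_i\setminus\ker\theta_i.
\end{equation}
To see this, replace $z$ by a power lying in $J_{i+1}\setminus\ker\theta_i$. For $\ell^{\mathrm{lin}}$, the inequality is then the choice of $\theta_i$. For $\ell^{\mathrm{per}}$, apply Lemma~\ref{lem:span} to the $L_i$-submodule of $V_{i+1}^*$ generated by the restriction of $\theta_{i+1}$. The fixed space of $z$ has at most half the dimension of this module.

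\begin{lemma}\label{lem:quiet}
Let $i<n$ and $\ell(y)<\frac14$. Then $y$ fixes $\theta_i$. If moreover $i\geq1$, $r\in J_i$ and $\ell(ryr^{-1})<\frac14$, then $\theta_i$ and $\theta_i^r$ agree on $\alpha^y-\alpha$ for all $\alpha\in\Aff_i$.
\end{lemma}

\begin{proof}
For $z\in L_i$ we have $\ell([y,z])<\frac12$, so $\theta_i([y,z])=0$ by~\eqref{eq:half}. Thus $y$ fixes $\theta_i$. For $x$ in the stabilizer of $\theta_i$, the value $\sigma(x)=\theta_i(\alpha^x-\alpha)$ is independent of $\alpha$, and $\sigma$ is a homomorphism extending $\theta_i$. Put $y'=ryr^{-1}$, so that $\theta_i^r(\alpha^y-\alpha)=\sigma(y')$. The element $z=y^{-1}y'$ lies in $J_i$, so $z^k\in L_i$ for some $k$ prime to $p_i$. As $\ell(z^k)<\frac12$, we get $k\sigma(z)=\theta_i(z^k)=0$. Hence $\sigma(y')=\sigma(y)$.
\end{proof}

In particular, the normal subgroup $N_{i+1}$ fixes $\theta_i$, and so $N_{i+1}\leq N_i$.

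For a given tower, call a subgroup $Z$ \emph{active at level $i$} if some $p_i'$-element of $Z$ moves $\theta_i$. This depends only on $ZN_i/N_i$.

\begin{lemma}\label{lem:active}
Let $Z$ be subnormal in $G$.
\begin{enumerate}
\item If $Z$ is active at level $i<n$, then $Z_{[1]}\cap L_i$ has a $p_i$-subgroup $Q$ with $[V_{i+1},Q]=V_{i+1}$, and so is active at level $i+1$. Hence $Z_{[r]}$ is active at level $i+r$ whenever $i+r\leq n$.
\item If $Z$ fixes $\omega_i$, then $Z$ is not active at any level $j\leq i-3$.
\item If $Z$ is normal, $|\omega_i^Z|\leq T$ and $i\geq k=T!+4$, then $Z\leq N_{i-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a normal $p_i$-subgroup of $L_i/L_{i+1}$ with $\theta_i(R)\neq0$. It is normal in $J_{i+1}/L_{i+1}$ and acts nontrivially on the homogeneous module $V_{i+1}$. So $[V_{i+1},R]=V_{i+1}$, and $R$ moves $\theta_{i+1}$ because $\theta_{i+1}(V_{i+1})\neq0$.

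For~(a), let $a\in Z$ be a $p_i'$-element moving $\theta_i$, and take $R=[\Op_{p_i}(L_i/L_{i+1}),a]$. Then $\theta_i(R)\neq0$ and $R=[R,a]$. By subnormality, $R$ lies in the image of $Z$, and hence in that of $Z_{[1]}$. Let $Q$ be a $p_i$-subgroup of $Z_{[1]}$ mapping onto $R$.

If~(b) fails, then $Z$ is active at level $i-3$ by~(a). Put $Z^1=Z_{[1]}\cap L_{i-3}$, $Z^2=(Z^1)_{[1]}$ and $Z^3=(Z^2)_{[1]}\leq L_{i-1}$. Let $s=s_i$. By~(a), the nilpotent group induced by $Z^3$ on $M_s$ has a nontrivial Hall $p_i'$-subgroup $P_0$, and this is induced by elements of $J_i$. Since $Z$ centralizes $W_s$ and $Z'$ centralizes $C_s$, the group $Z^2\leq Z''$ centralizes $E_s$. In particular $P_0\leq E_s$, and so $Z^2$ centralizes the direct factor $P_0$. This contradicts $Z^3=[Z^3,Z^2]$.

For~(c), put $j=i-k$ and suppose that $Z\nleq N_j$. Then $Z\cap L_j$ maps onto a nonzero $G$-submodule of $M_j$, so $\theta_j(Z\cap L_j)\neq0$. By the first paragraph, $Z$ is active at level $j+1$. Hence $Z_{[T!]}$ is active at level $i-3$. But $Z_{[T!]}$ fixes $\omega_i$, contrary to~(b).
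\end{proof}

The following proposition carries information from one level to the next.

\begin{proposition}\label{prop:transfer}
Let $1\leq i<n$, and condition on the orbit $\theta_i^G$. Let $Y\leq G$, let $S$ be a set of pieces of $M_i$, and put $w=\dim D_i(Y)_S/\dim M_i$. Then, for either choice of $\ell$,
\[
  \PP\bigl(s_i\in S\text{ and }\ell_\xi(y)\geq\tfrac14\text{ for some }y\in Y\bigr)\geq w^3/64.
\]
\end{proposition}

\begin{proof}
Assume that $w>0$, and define flatness using $D=D_i(Y)$ and $\gamma=w/8$. Let $\mathcal V$ be the set of components in which the pieces from $S$ account for a proportion at least $w/2$ of the dimension. Then $\dim D_{\mathcal V}\geq(w/2)\dim M_i$. By Lemma~\ref{lem:coupling}(b),
\[
  \PP(s_i\in S,\ \theta_i\text{ not flat})\geq\frac w2\,\PP(V_i\in\mathcal V,\ \theta_i\text{ not flat})\geq\frac{w^2}8.
\]
Call $\xi$ \emph{quiet} if $\ell_\xi(y)<\frac14$ for all $y\in Y$. By Lemma~\ref{lem:quiet}, the restriction $\theta_i^r|_D$ is the same for all $r\in J_i$ such that $\xi^r$ is quiet. So if $\theta_i$ is not flat, then $\xi^r$ fails to be quiet for a proportion at least $\gamma$ of the elements $r\in J_i$. Since $J_i$ fixes every component, $(\xi^r,V_i,s_i)$ has the same distribution as $(\xi,V_i,s_i)$. Averaging over $r$ gives the bound $\gamma w^2/8$.
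\end{proof}

\section{Small orbits at one level}\label{sec:orbits}

In this section $M$ and $\Aff$ are attached to a fixed orbit of functionals of level at least $1$.

Fix an integer $e_0$. Call a piece $s$ \emph{wide} if $e_s\geq e_0$, and \emph{narrow} otherwise. Fix a $G$-invariant partition of each $G$-orbit of narrow pieces into blocks. A \emph{cell} is either a wide piece or the sum of the pieces in a block. Let $K$ be the normal subgroup of $G$ consisting of the elements that stabilize every cell and centralize $E_s$ for every wide $s$. For $X\leq G$, the \emph{$X$-length} of a narrow cell is the length of its $X$-orbit. The $X$-length of a wide cell is the length of the $X$-orbit of a frame over it.

Each cell has the form $U\otimes_FH$, with $K$ acting on the factor $H$ only. For a wide cell, $U=F^e$ is the simple module for the span of $E$. For a narrow cell, $U=F=\FF_p$. A subspace of $M$ is \emph{admissible} if it is a sum, over the cells, of subspaces $U_0\otimes_FH$ with $U_0$ an $F$-subspace of $U$. Admissible subspaces are $K$-invariant and are permuted by $G$. If $x$ stabilizes a wide cell, then its action on $\operatorname{Mat}_e(F)$ is induced by a semilinear map $\hat x$ of $U$, and $(U_0\otimes H)x=U_0\hat x\otimes H$.

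If $M^\circ$ is a sum of cells, let $\Aff^\circ$ be the quotient of $\Aff$ by the sum of the other cells. This is an affine space over $M^\circ$.

\begin{lemma}\label{lem:free}
For each integer $r\geq2$ there are integers $t$, $T_0$ and $e_1$ with the following property. Suppose that $e_0\geq e_1$, that $X\leq G$, and that $M^\circ$ is an $X$-invariant sum of cells of $X$-length greater than $T_0$. Then there are $x_0,\dots,x_t\in X$ and an admissible subspace $Q\leq M^\circ$ such that
\[
  \dim M^\circ/Q\leq\frac1r\dim M^\circ\qquad\text{and}\qquad\dim\bigcap_{j=0}^tQx_j^{-1}\leq\frac4r\dim M^\circ.
\]
\end{lemma}

\begin{proof}
Take $\tau$ and $t_0$ from Lemma~\ref{lem:cover} with $\rho=r^{-8}$. Take $c$ from Lemma~\ref{lem:fixed} with $\eta=\tau$, and choose $T_0\geq cr/\tau$. Let $t\geq r$ be large in terms of $r$, $\tau$ and $t_0$, and put $e_1=r^22^{t+1}$. Let $x_0=1$, and let $x_1,\dots,x_t$ be independent uniform elements of $X$.

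We construct $Q$ separately on each $X$-orbit of at least $1/\tau$ cells and on each remaining cell. On each such part, $Q$ will have relative codimension at most $1/r$. With probability at least $1-2/r$, the intersection will have relative dimension at most $2/r$ there. The lemma then follows by taking expectations.

\smallskip
\textsf{Case~1: an orbit $\Xi$ of at least $1/\tau$ cells.}
If the set $\Xi_0$ of Lemma~\ref{lem:cover} exists, take the sum of the cells outside $\Xi_0$. The intersection is then zero on this part. Otherwise take the sum of all the cells in $\Xi$.

\smallskip
Each remaining cell is a wide piece $s$ with $|X:X_s|<1/\tau$. Put $Y=\Cen_{X_s}(C_s)$, so that $\hat x$ is $F$-linear exactly for $x\in Y$. Dimensions are now taken over $F$. For $U_0\leq U$ put
\[
  U_1=\bigcap_{x_j\in X_s}U_0\hat x_j^{-1}.
\]
Start with $U_0=U$. As long as possible, intersect $U_0$ with a hyperplane of $U$ so that $\dim U_1$ drops by at least $r$. At the end $U_0$ has codimension at most $e/r$, and we take $U_0\otimes H$ as the part of $Q$ in this cell. It remains to show that $\dim U_1\leq2e/r$ with probability at least $1-2/r$.

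For $x_j\in X_s$, let $\sigma_j$ be the field automorphism belonging to $\hat x_j$. Define $\pi_j\colon U^*\to U_1^*$ by $\pi_j(\phi)(u)=\sigma_j^{-1}(\phi(u\hat x_j))$. This map is surjective and $\sigma_j^{-1}$-semilinear. Since the process has stopped, for each $\phi$ any $r$ of the functionals $\pi_j(\phi)$ are linearly dependent. So, for any $r$ indices, $U^*$ is covered by the kernels of the fewer than $|F|^r$ nontrivial combinations of the corresponding $\pi_j$. Hence one of these combinations satisfies
\begin{equation}\label{eq:combination}
  \pi=\sum a_j\pi_j,\qquad|\pi(U^*)|<|F|^r.
\end{equation}

\smallskip
\textsf{Case~2: $|X_s:Y|\geq r$.}
As $t$ is large, with probability at least $1-1/r$ there are $r$ indices with distinct $\sigma_j$. Take $\pi$ as in~\eqref{eq:combination} for these indices, and fix $j$ with $a_j\neq0$. By the independence of field automorphisms, there are $\lambda_k,b_k\in F$ with $\pi_j(\phi)=\sum_{k=1}^rb_k\pi(\lambda_k\phi)$ for all $\phi$. Hence $|U_1^*|<|F|^{r^2}$, and $\dim U_1<r^2\leq e/r$.

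\smallskip
\textsf{Case~3: $|X_s:Y|<r$.}
Let $I=\{j\mid x_j\in Y\}$. By~\eqref{eq:combination}, any $r$ of the linear maps $\hat x_j$ with $j\in I$ have a nontrivial combination of rank less than $r$ on $U_1$. Intersecting the kernels gives a subspace $U_2$ of codimension at most $r2^{t+1}\leq e/r$ in $U_1$ such that the restrictions $\hat x_j|_{U_2}$, for $j\in I$, span a space of dimension less than $r$.

Extend scalars to $\overline F$ and consider $U^{\otimes4}$. The exponent of $W$ is squarefree, so it divides $1+a^2+b^2$ for some integers $a$ and $b$. In additive notation,
\[
  \Lambda=\{(v,w,av+bw,bv-aw)\mid v,w\in W\}
\]
is a $Y$-invariant totally isotropic subgroup of $W^4$ of order $e^4$. Its preimage in $E^4$ therefore decomposes $U^{\otimes4}$ into a set $\Xi$ of $e^4$ one-dimensional eigenspaces, on which the character group of $\Lambda$ acts regularly. For $y\in Y$, the map $\hat y^{\otimes4}$ permutes $\Xi$ affinely, so it fixes a proportion at most $|\Cen_W(y)|/|W|$ of $\Xi$. Now $|Y/\Cen_Y(W)|>T_0\tau/r\geq c$. By Lemma~\ref{lem:fixed}(b), $Y$ has at most $\tau|\Xi|$ orbits on $\Xi$.

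Since $|X:Y|<r/\tau$, we have $|I|>t_0$ with probability at least $1-1/r$. So with probability at least $1-2/r$, Lemma~\ref{lem:cover} provides a set $\Xi_0$ for the elements $x_j$ with $j\in I$. A vector $u\in U^{\otimes4}$ is then determined by the $\Xi_0$-coordinates of the vectors $u\hat x_j^{\otimes4}$ with $j\in I$. On $U_2^{\otimes4}$ these maps span a space of dimension at most $r^4$. Hence $(\dim U_2)^4\leq r^4|\Xi_0|\leq(e/r)^4$, and $\dim U_1\leq2e/r$.
\end{proof}

\begin{lemma}\label{lem:step}
For each $\eps>0$ there are $0<\delta\leq\eps$ and integers $T_0$ and $e_1$ with the following property. Suppose that $e_0\geq e_1$, that $X\leq G$, and that $M^\circ$ is an $X$-invariant sum of cells of $X$-length greater than $T_0$. If $K\cap X'$ has an orbit of length at most $|M|^\delta$ on $\Aff^\circ$, then $K\cap X$ has an orbit of length at most $|M|^\eps$ on $\Aff^\circ$.
\end{lemma}

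\begin{proof}
Apply Lemma~\ref{lem:free} with $r\geq10/\eps$, and put $\delta=\eps/(2t+2)$. Let $Q_j=Qx_j^{-1}$ and $Q_\infty=\bigcap_jQ_j$. The diagonal embedding $M^\circ/Q_\infty\to\bigoplus_jM^\circ/Q_j$ splits over $K$, since on each cell it is obtained by tensoring an embedding of $F$-spaces with $H$. Projection along an invariant complement gives a $K$-equivariant map
\[
  \psi\colon\prod_j\Aff^\circ/Q_j\to\Aff^\circ/Q_\infty.
\]
Let $\alpha\in\Aff^\circ$ satisfy $|\alpha^{K\cap X'}|\leq|M|^\delta$, and put $\beta=(\alpha^{x_j^{-1}}+Q_j)_j$. For $k\in K\cap X$, the element $x_j$ maps the $j$th coordinate of $\beta^k$ to $\alpha^{k[k,x_j]}+Q$. This point lies in the $(K\cap X')$-orbit of $\alpha^k+Q$, which has length at most $|M|^\delta$ because $k$ normalizes $K\cap X'$. There are at most $|M^\circ/Q|$ possibilities for $\alpha^k+Q$. Hence
\[
  |\beta^{K\cap X}|\leq|M^\circ/Q|\,|M|^{(t+1)\delta}.
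\]
Any point of $\Aff^\circ$ above $\psi(\beta)$ therefore has a $(K\cap X)$-orbit of length at most $|Q_\infty|\,|M^\circ/Q|\,|M|^{\eps/2}\leq|M|^\eps$.
\end{proof}

Applying this along a derived series gives the main result of the section.

\begin{proposition}\label{prop:level}
For all $\eps>0$ and $d\geq1$ there are $\delta>0$ and an integer $T$, depending only on $\eps$ and $d$, with the following property. The group $G$ has a normal subgroup $K$, whose orbits on frames have length at most $T$, such that every $A\leq G$ with $\dl(A)\leq d$ satisfies one of the following:
\begin{enumerate}
\item $A$ has an orbit of length at most $|M|^\eps$ on $\Aff$;
\item for some $m<d$ there is a $p$-subgroup $Y\leq K\cap A^{(m)}$ with $\dim D(Y)_S\geq\delta\dim M$, where $S$ is the set of pieces whose frames have $A^{(m)}$-orbits of length at most $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
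Put $\eps_0=\eps/(2d+2)$. For $m<d$, let $\eps_{m+1}$ be the value of $\delta$ that Lemma~\ref{lem:step} gives for $\eps_m$, and put $\delta=\eps_d$. Take $T_0$ and $e_0$ large enough for these $d$ applications, and such that $3e^7u\leq2^{\eps eu/2}$ for all $e\geq e_0$ and $u\geq1$. Choose the blocks of narrow pieces, of size at most $b$, by Lemma~\ref{lem:blocks} with $\eps/2$. This defines the cells and $K$. Treating each orbit of pieces separately, and using~\eqref{eq:local-order} for the wide ones, we obtain
\[
  |G:K|\leq|M|^{\eps/2}.
\]
Put $T=T_0\,b\,(e_0^2)!$. If a cell has $X$-length at most $T_0$, then the frames over its pieces have $X$-orbits of length at most $T$. This applies to every cell when $X=K$.

For $0\leq m\leq d$, let $M^{m}$ be the sum of the cells for which $m$ is least such that the $A^{(m)}$-length is at most $T_0$. Let $\Aff^{m}$ be the corresponding quotient of $\Aff$. Each $M^m$ is $A$-invariant, and $\Aff=\prod_m\Aff^{m}$.

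Suppose that~(b) fails. Let $Y$ be a Sylow $p$-subgroup of $K\cap A^{(m)}$, and let $\alpha\in\Aff$ be fixed by a Hall $p'$-subgroup of $K\cap A^{(m)}$. Then $\alpha^{K\cap A^{(m)}}=\alpha^Y\subseteq\alpha+D(Y)$. So $K\cap A^{(m)}$ has an orbit of length at most $|M|^\delta\leq|M|^{\eps_m}$ on $\Aff^m$; this is trivially true for $m=d$. Apply Lemma~\ref{lem:step} to $X=A^{(m-1)},\dots,A^{(0)}$ in turn. We find that $K\cap A$ has an orbit of length at most $|M|^{\eps_0}$ on $\Aff^m$. Hence $A$ has an orbit of length at most $|G:K|\,|M|^{(d+1)\eps_0}\leq|M|^\eps$ on $\Aff$.
\end{proof}

\section{Subgroups of bounded derived length}\label{sec:derived}

We return to the random tower and show that alternative~(b) of Proposition~\ref{prop:level} is rare.

\begin{lemma}\label{lem:rare}
Let $T$ and $k$ be positive integers and let $X\leq G$. For $k\leq i<n$, let $\mathcal F_i$ be the event that $|\omega_i^X|\leq T$ and $X\cap N_{i-k}$ is active at level $i+1$. Then $\sum_i\PP(\mathcal F_i)=o(n)$ as $n\to\infty$, at a rate depending only on $T$ and $k$.
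\end{lemma}

\begin{proof}
Condition on the $G$-orbit of the whole tower. Then the subgroups $N_j$ are fixed, and each $\omega_i$ is uniform on its orbit. Let $0<\eta<1$, take $c$ from Lemma~\ref{lem:fixed}, and put $k'=c+2$. Fix $i$, put $\Omega=\omega_i^G$, and call $\omega\in\Omega$ \emph{short} if $|\omega^X|\leq T$. For $N\trianglelefteq G$, let $\nu_N(\omega)$ be the number of images of the set $\omega^N$ under $X$, and let $\phi(N)$ be the mean of $1/\nu_N$ on $\Omega$.

Let $k\leq j\leq i-k'-3$, and put $N^+=N_{j-k}$ and $N=N_{j+k'}\leq N^+$. We claim that
\begin{equation}\label{eq:pair}
\begin{split}
  \PP(\mathcal F_j\cap\mathcal F_i)\leq{}&4T\bigl(\phi(N^+)-\phi(N)\bigr)+\eta T\\
  &+\PP\bigl(\omega_i\text{ is short and }\omega_i^{X\cap N}\neq\omega_i^{X\cap N^+}\bigr).
\end{split}
\end{equation}
Let $Z\leq N^+$ be the subnormal closure of $X\cap N^+$. Take a tower in $\mathcal F_j\cap\mathcal F_i$, with frame $\omega$ at level $i$, and put $\Delta=\omega^{ZN}$. We count the short points in all $ZN$-orbits $\Delta$ that arise in this way.

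\smallskip
\textsf{Case~1: $N$ is intransitive on $\Delta$.}
The action of $Z$ on the $N$-orbits in $\Delta$ has a nontrivial primitive quotient, on which $X\cap N^+$ acts nontrivially. So $X\cap N^+$ moves at least half of these $N$-orbits. At their points $\nu_N\geq2\nu_{N^+}$. Also $\nu_{N^+}$ is constant on $\Delta$, with value at most $T$. Hence $1/\nu_{N^+}-1/\nu_N$ has mean at least $1/(4T)$ on $\Delta$. This function is nonnegative on $\Omega$, so the orbits in this case are accounted for by the first term of~\eqref{eq:pair}.

\smallskip
\textsf{Case~2: $N$ is transitive on $\Delta$.}
Let $a\in X\cap N^+$ be a $p_{j+1}'$-element moving $\theta_{j+1}$, and let $Z_a\leq Z$ be the subnormal closure of $\langle a\rangle$. Put $\Gamma=Z_aN$ and $\overline\Gamma=\Gamma/N$. We show that each $y\in aN$ fixes at most $\eta|\Delta|$ points of $\Delta$.

Suppose not, and fix a maximal chain of block systems for $\Gamma$ on $\Delta$. We can choose blocks $\Delta=\Delta_0\supset\dots\supset\Delta_u$ from successive systems, with $|\Delta_u|=1$, so that $y$ fixes a proportion greater than $\eta$ of each $\Delta_t$. Let $H_t$ be the stabilizer of $\Delta_t$ in $\Gamma$. Then $y\in H_t$ and $H_tN=\Gamma$, so the normal closure of $y$ in $H_t$ maps onto $\overline\Gamma$. For $t<u$, let $C_t$ be the kernel of the primitive action of $H_t$ on the blocks of the next system inside $\Delta_t$. By Lemma~\ref{lem:fixed}(a), the image of $C_t$ contains $\overline\Gamma_{[c]}$.

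Put $S_0=\Gamma$ and $S_{t+1}=S_t\cap C_t$. Both $S_t$ and $C_t$ are normal subgroups of $H_t$, so $[S_t,C_t]\leq S_{t+1}\trianglelefteq S_t$. By induction, the image of every $S_t$ contains $\overline\Gamma_{[c+1]}$. Thus some $N$-conjugate $S$ of $S_u$ is subnormal in $G$, fixes $\omega$, and satisfies $SN\geq(Z_a)_{[c+1]}$. By Lemma~\ref{lem:active}(a), the group $(Z_a)_{[c+1]}$ is active at level $j+k'$. Since $N=N_{j+k'}$, so is $S$. This contradicts Lemma~\ref{lem:active}(b).

Now if $\omega'\in\Delta$ is short and has the same orbit under $X\cap N$ as under $X\cap N^+$, then a proportion at least $1/T$ of the elements of $a(X\cap N)$ fix $\omega'$. So there are at most $\eta T|\Delta|$ such points. This proves~\eqref{eq:pair}.

\smallskip
Sum~\eqref{eq:pair} over $j$ in one residue class modulo $k+k'$. The first terms telescope to at most $4T$. The last terms sum to at most $T$, since the orbits in question are nested subsets of $\omega_i^X$. Hence
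\[
  \sum_{j<i}\PP(\mathcal F_j\cap\mathcal F_i)\leq C+\eta Tn,\qquad\text{where }C=5T(k+k')+k'+3.
\]
By the Cauchy--Schwarz inequality, $\bigl(\sum_i\PP(\mathcal F_i)\bigr)^2\leq n+2n(C+\eta Tn)$. As $\eta$ is arbitrary and $C$ does not depend on $n$, the lemma follows.
\end{proof}

For $A\leq G$ and $1\leq i\leq n$, define $\mu_i(A)\in[0,1]$ by letting $|M_i|^{\mu_i(A)}$ be the least length of an orbit of $A$ on $\Aff_i$. Both of our theorems rest on the next result.

\begin{proposition}\label{prop:zero}
If $A\leq G$ and $\dl(A)\leq d$, then $\sum_{i=1}^n\EE\mu_i(A)=o(n)$ as $n\to\infty$, at a rate depending only on $d$.
\end{proposition}

\begin{proof}
Given $\eps>0$, take $\delta$ and $T$ from Proposition~\ref{prop:level}, and put $k=T!+4$. Let $\mathcal F_{i,m}$ be the event $\mathcal F_i$ of Lemma~\ref{lem:rare} for $X=A^{(m)}$.

Let $k\leq i<n$, and condition on an orbit $\theta_i^G$ for which $\mu_i(A)>\eps$. Proposition~\ref{prop:level}(b) provides $K$, $m$, $Y$ and $S$. By Lemma~\ref{lem:active}(c), we have $Y\leq K\leq N_{i-k}$ for every tower under consideration. By Proposition~\ref{prop:transfer} with $\ell^{\mathrm{per}}$, the probability that $s_i\in S$ and $Y$ moves $\theta_{i+1}$ is at least $\delta^3/64$. In that event $\mathcal F_{i,m}$ holds, because $Y$ is a $p_i$-group and $p_i\neq p_{i+1}$. Therefore
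\[
  \EE\mu_i(A)\leq\eps+64\delta^{-3}\sum_{m<d}\PP(\mathcal F_{i,m}).
\]
By Lemma~\ref{lem:rare}, $\sum_i\EE\mu_i(A)\leq2\eps n$ once $n$ is large in terms of $\eps$ and $d$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:local} and their corollaries}\label{sec:proofs}

We first record what a factorization says about a single level.

\begin{lemma}\label{lem:factor}
Let $G=AB$ and $1\leq i\leq n$. For $m\geq0$, let $P_m$ be a Sylow $p_i$-subgroup and $H_m$ a Hall $p_i'$-subgroup of $B_{[m]}$. Then
\[
  1\leq\mu_i(A)+\frac{\dim D_i(P_0)}{\dim M_i}\qquad\text{and}\qquad
  \frac{\dim[M_i,H_m]}{\dim M_i}\leq\mu_i(A)+\frac{\dim D_i(P_{m+1})}{\dim M_i}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orbits}, every orbit of $B$ on $\Aff_i$ has length at least $|M_i|^{1-\mu_i(A)}$. If $\beta$ is fixed by $H_0$, then $\beta^B=\beta^{P_0}\subseteq\beta+D_i(P_0)$, which gives the first inequality.

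Now let $\beta$ be fixed by $H_m$. Since $\Op^{p_i}(B_{[m]})=H_mP_{m+1}$ is normal in $B$, the Frattini argument gives $B=\Nor_B(H_m)P_{m+1}$. The group $\Nor_B(H_m)$ preserves the fixed set $\beta+\Cen_{M_i}(H_m)$ of $H_m$. Hence $\beta^B\subseteq\beta+\Cen_{M_i}(H_m)+D_i(P_{m+1})$, which gives the second inequality.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
Choose $\eps>0$, depending only on $h$, so small that no real numbers $u_0,\dots,u_h\geq0$ satisfy
\begin{equation}\label{eq:system}
  1\leq\eps+u_0,\qquad u_m^3\leq256(\eps+u_{m+1})\ \text{ for }0\leq m<h,\qquad u_h=0.
\end{equation}
Let $n$ be a multiple of $h+1$, large enough in terms of $d$ and $h$ that the sum in Proposition~\ref{prop:zero} is at most $\eps n/(h+1)$. We show that $h(G)\leq n$.

Suppose not, and form the random tower with $L_0=G$. There are $h+1$ consecutive levels $i,\dots,i+h$ between $1$ and $n$ at each of which $\EE\mu_j(A)\leq\eps$. Fix a Sylow basis of each $B_{[m]}$. Let $P_m(p)$ and $H_m(p)$ be the Sylow $p$-subgroup and Hall $p'$-subgroup it determines, so that $P_m(p)\leq H_m(q)$ for $p\neq q$. Put
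\[
  u_m=\EE\,\frac{\dim D_{i+m}(P_m(p_{i+m}))}{\dim M_{i+m}}.
\]
Then $u_h=0$ because $B_{[h]}=1$, and $1\leq\eps+u_0$ by Lemma~\ref{lem:factor}.

Let $m<h$, and put $j=i+m+1$ and $H=H_m(p_j)$, so that $P_m(p_{j-1})\leq H$. Call a component $V$ of $M_j$ \emph{large} if $\dim\Cen_V(H)\leq\frac34\dim V$. Apply Proposition~\ref{prop:transfer} at level $j-1$, with $\ell^{\mathrm{lin}}$ and with $S$ the set of all pieces. Together with convexity, it gives
\[
  u_m^3/64\leq\PP(V_j\text{ is large}).
\]
If $H$ stabilizes a large component $V$, then $\dim[V,H]\geq\frac14\dim V$. On the sum of a nontrivial $H$-orbit of components, the fixed space of $H$ has at most half the dimension. So the large components have total dimension at most $4\dim[M_j,H]$. By Lemmas~\ref{lem:coupling}(a) and~\ref{lem:factor},
\[
  \PP(V_j\text{ is large})\leq4\,\EE\,\frac{\dim[M_j,H]}{\dim M_j}\leq4(\eps+u_{m+1}).
\]
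Thus~\eqref{eq:system} holds, a contradiction.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:sections}}]
The hypotheses pass to quotients, so it suffices to consider a solvable normal subgroup $R$ of $G$. The group $AR$ is solvable, and $AR=A(B\cap AR)$ by the modular law. Now $B\cap R$ is a solvable normal subgroup of $B$, so $h(B\cap R)\leq h$. Also $(B\cap AR)/(B\cap R)$ embeds in $AR/R$. Hence $h(B\cap AR)\leq d+h$, and Theorem~\ref{thm:main} gives $h(R)\leq h(AR)\leq f(d,d+h)$. It follows that $h^*(G)\leq\lambda(G)+(\lambda(G)+1)f(d,d+h)$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:local}}]
Put $L_0=\Op^{p'}(G)$, suppose that $h(L_0)>n$, and form the random tower. Then $L_0/L_1$ is a $p$-group, so $p_1\neq p_0=p$ and $J_1=L_0$. A Sylow $p$-subgroup $P$ of $L_0$ therefore moves $\theta_1$ in every tower, and so do at least half of its elements. Hence there is $x\in P$ such that the event $\mathcal E$ that $x$ moves $\theta_1$ has probability at least $\frac12$. Let $Z$ be the subnormal closure of $\langle x\rangle$, and let $A$ be a supplement to $\Nor_G(\langle x\rangle)$ with $\dl(A)\leq d$.

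Let $2\leq i\leq n$. On $\mathcal E$, Lemma~\ref{lem:active}(a) gives $V_i\leq[M_i,Z\cap J_i]$. The $Z$-module $[M_i,Z\cap J_i]$ has no trivial composition factor, so by Lemma~\ref{lem:support}(b) its dimension is at most $4\dim[M_i,x]$. If $p_i\neq p$, then the fixed points of $x$ in $\Aff_i$ form a coset of $\Cen_{M_i}(x)$, which is invariant under $\Nor_G(\langle x\rangle)$. Lemma~\ref{lem:orbits} then gives $\dim[M_i,x]\leq\mu_i(A)\dim M_i$. By Lemma~\ref{lem:coupling}(a), it follows that
\[
  \PP(\mathcal E\text{ holds and }p_i\neq p)\leq4\,\EE\mu_i(A).
\]
Since $p_i\neq p_{i+1}$, we obtain $\EE\mu_i(A)+\EE\mu_{i+1}(A)\geq\frac18$ for $2\leq i<n$. By Proposition~\ref{prop:zero}, $n$ is bounded in terms of $d$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:local}}]
The group $G$ is solvable, by the theorem of Amberg and Kazarin in case~(a) and by that of Qiao and Xia in case~(b). Part~(b) is now Theorem~\ref{thm:local} with $p=2$. In case~(a), $G$ is the product of its normal subgroups $\Op^{p'}(G)$, each of Fitting height at most $g(d)$, and so $h(G)\leq g(d)$.
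\end{proof}

\end{document}
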